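# Monotone spectral curves and critical measures for the hermitian matrix model with external source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez-Finkelshtein and Silva stated that every admissible cubic spectral curve has a unique vector critical measure, whose first component lies to the right of the second. An explicit rational curve shows that this statement is false in general.

We determine exactly the curves for which their description holds, and prove it for these curves by a short argument. A factorization of one function in the upper half plane replaces the study of a critical graph on a three-sheeted surface. The same factorization gives the exponents $1/3$ and $5/3$ for cubic singularities of the density.

Finally, we prove that every limiting eigenvalue distribution of the matrix model comes from such a curve, with no assumption on the zeros of the average characteristic polynomials.

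## 1. Introduction

Consider the probability distribution
$$
\frac1{Z_N}e^{-N\operatorname{Tr}(V(M)-AM)}\,dM,\qquad A=\operatorname{diag}(\underbrace{a,\dots,a}_{n_1},\underbrace{-a,\dots,-a}_{n_2}),\tag{1.1}
$$
on hermitian matrices of size $N=n_1+n_2$, where $V$ is a polynomial, $a>0$ and $n_1/N\to\alpha\in(0,1)$. In the solved cases, the limiting eigenvalue distribution $\lambda$ is encoded in a cubic equation, the spectral curve; see [1] for quadratic $V$ and [14] for quartic $V$.

For even $V$ and $\alpha=1/2$, Bleher, Delvaux and Kuijlaars [5] described $\lambda$ by a constrained equilibrium problem. For even quartic $V$, Aptekarev, Lysov and Tulyakov [2] used three measures instead, one of them on a complex contour. Martínez-Finkelshtein and Silva [13] took an abstract "admissible" cubic as the starting point. Their main theorem attaches three such measures to it and describes the supports. Their proof analyzes the critical graph of a quadratic differential on the Riemann surface of the cubic.

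Our aim was a simpler proof of that theorem. **It cannot be proved as stated, because it is false** (Theorem A). We prove its description for exactly the curves that satisfy it (Theorem B), with one borderline case added (Remark 2.3). These include all curves produced by (1.1) (Theorem D).

The missing hypothesis is that the cubic has a nonincreasing real root. In the matrix model this comes from the convexity of a log-Laplace transform. For an abstract curve it implies
$$
(\xi_2-\xi_3)^2=(z-y)(z-\bar y)\,G(z)^2,\qquad \operatorname{Im}G>0\ \text{ in the upper half plane},\tag{1.2}
$$
where $\xi_2,\xi_3$ are the two bounded roots. The measures, their supports and their singularities can all be read from (1.2). No result of [12] or [13] is used in the proofs.

Several ingredients have precedents.

- Formula (1.2) has the shape of Gaudin's one-arc ansatz for the Richardson equations [16, Section VI]. Its symmetric case is implicit in [5, Section 3].
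- We derive it from the exponential representation of Herglotz functions [3], in the spirit of the factorization in [7].
- The link between critical measures and algebraic equations comes from [11, 12], and our splitting of the energy imitates [5].
- The arc that carries the third measure is the trajectory used in [13].

## 2. Statement of main results

We write $\mathbb H_+$ for the upper half plane, and
$$
C^\mu(z)=\int\frac{d\mu(s)}{s-z},\qquad U^\mu(z)=\int\log\frac1{|s-z|}\,d\mu(s),\qquad I(\mu,\nu)=\int U^\mu\,d\nu .
$$
The value at a real point of a function analytic in $\mathbb H_+$ is its boundary value from above. Results of [13] are numbered in their order of appearance in the arXiv version.

### 2.1. Spectral curves and critical measures

The definitions in this subsection are those of [13]. Fix a real polynomial $V(z)=\sum_{k=1}^m v_kz^k/k$ of degree $m\ge2$, and numbers $a>0$ and $\alpha\in(0,1)$.

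**Definition 2.1.** A real polynomial
$$
F(\xi,z)=\xi^3-V'(z)\xi^2+p_1(z)\xi+p_0(z)
$$
is an *admissible spectral curve* if
$$
\deg p_1\le m-2,\qquad p_0(z)=a^2V'(z)+v_ma(2\alpha-1)z^{m-2}+O(z^{m-3}),\tag{2.1}
$$
and if, for some probability measure $\lambda$ on $\mathbb R$, the function $\xi_1=V'+C^\lambda$ is a root of $F$ on $\mathbb C\setminus\mathbb R$.

Irreducibility, which [13] also requires, is automatic by Lemma 3.1.

Let $\mathcal T$ be the class of simple, locally rectifiable contours that are symmetric about $\mathbb R$, meet $\mathbb R$ once, and satisfy $\operatorname{Re}z\to+\infty$ at both ends. For $\Gamma\in\mathcal T$, let $\mathcal M_\alpha(\Gamma)$ consist of the triples $\vec\mu=(\mu_1,\mu_2,\mu_3)$ of positive measures on $\mathbb R,\mathbb R,\Gamma$ with
$$
|\mu_1|+|\mu_2|=1,\qquad|\mu_1|-|\mu_3|=\alpha,
$$
for which all the integrals in the following energy converge absolutely:
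$$
E(\vec\mu)=\sum_{j,k=1}^3b_{jk}I(\mu_j,\mu_k)+\sum_{j=1}^3\int\phi_j\,d\mu_j,\qquad
(b_{jk})=\begin{pmatrix}1&1/2&-1/2\\1/2&1&1/2\\-1/2&1/2&1\end{pmatrix}.
$$
Here $\phi_1=\operatorname{Re}(V-az)$, $\phi_2=\operatorname{Re}(V+az)$ and $\phi_3=2a\operatorname{Re}z$.

Let $\vec\mu^{\,t}$ be the image of $\vec\mu$ under $z\mapsto z+th(z)$. The vector $\vec\mu$ is *critical* if $\frac d{dt}E(\vec\mu^{\,t})=0$ at $t=0$ for every complex-valued $h\in C_c^2(\mathbb C)$. By a *critical measure of $F$* we mean a critical vector in some $\mathcal M_\alpha(\Gamma)$, $\Gamma\in\mathcal T$, with $\mu_1+\mu_2=\lambda$.

Theorem 1 of [13] asserts that every admissible $F$ has a unique critical measure, and that $\operatorname{supp}\mu_1$ lies to the right of $\operatorname{supp}\mu_2$. Our first result contradicts this.

**Theorem A.** *Let $k\ge36$, $V'(z)=kz^3-(2k+3)z$, $a=k$ and $\alpha=1/2$. The curve parametrized by*
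$$
z=t+\frac{t}{k(t^2-1)},\qquad \xi=k(t^3-2t)\tag{2.2}
$$
*is admissible and has exactly one critical measure. This measure satisfies*
$$
\operatorname{supp}\mu_1\subset(-\infty,-\tfrac12],\qquad\operatorname{supp}\mu_2\subset[\tfrac12,\infty),\qquad\mu_3=0 .
$$

The gap in [13] appears to be in its Section 3.4. There, each real zero of the quadratic differential is said to emit an orthogonal trajectory into the upper half of the first sheet. At a branch point, however, all these trajectories may follow the real axis or leave that sheet. Lemma 3.6 of [13] depends on this step.

### 2.2. The corrected theorem

Write $F(\xi,z)=(\xi-\xi_1(z))\,Q(\xi,z)$, with $Q$ quadratic in $\xi$.

**Definition 2.2.** An admissible curve is *monotone* if there is a nonincreasing function $r:\mathbb R\to\mathbb R$ with $Q(r(x),x)=0$ for almost every $x$. It is *split* if $a-C^{\mu}$ is a root of $F$, where $\mu$ is the restriction of $\lambda$ to some half line $[x_*,\infty)$.

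The split case is elementary, and is included to make the criterion exact.

**Theorem B.** *A monotone or split admissible curve has exactly one critical measure $\vec\mu$. It has the following properties.*

*(a) For some $x_*\in\mathbb R$, $\operatorname{supp}\mu_1\subset[x_*,\infty)$ and $\operatorname{supp}\mu_2\subset(-\infty,x_*]$.*

*(b) If $\mu_3\ne0$, its support is a bounded simple arc, symmetric about $\mathbb R$, analytic in $\mathbb H_+$, and meeting $\mathbb R$ exactly at $x_*$.*

*(c) The function $W_j=\sum_kb_{jk}U^{\mu_k}+\frac12\phi_j$ is constant on each component of $\operatorname{supp}\mu_j$, for $j=1,2,3$.*

*(d) The S-property $\partial W_3/\partial n_+=\partial W_3/\partial n_-$ holds on $\operatorname{supp}\mu_3$ wherever the normals $n_\pm$ exist.*

*Conversely, an admissible curve with a critical measure satisfying (a) and (b) is monotone or split.*

The next result corresponds to Theorem 2 of [13].

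**Theorem C.** *For a monotone curve, $\lambda$ has a continuous density $\lambda'$ and is supported on finitely many compact intervals. The density has finitely many zeros $x_0$ on the support. At each of them one of the following holds, with $c>0$.*

*(i) $x_0$ is an endpoint, and $\lambda'(x)=c|x-x_0|^{k+1/2}(1+O(x-x_0))$ along the support, for an integer $k\ge0$.*

*(ii) $x_0$ is interior, and $\lambda'(x)=c(x-x_0)^{2k}(1+O(x-x_0))$, for an integer $k\ge1$.*

*(iii) $x_0$ is interior, and $\lambda'(x)=c|x-x_0|^{\kappa/3}(1+O(|x-x_0|^{1/3}))$ with $\kappa\in\{1,5\}$. In this case $\mu_3=0$ and $\operatorname{supp}\mu_1\cap\operatorname{supp}\mu_2=\{x_0\}=\{x_*\}$.*

**Remark 2.3.** Two smaller assertions of [13] also need adjusting. First, when $\mu_3\neq0$, the three supports are said there to be pairwise disjoint or to share a point. This follows from (a) and (b), except when $x_*$ is an endpoint of $\operatorname{supp}\lambda$. Second, the relative error in (iii) is given there as $O(x-x_0)$. Remark 3.6 shows that the exception occurs and that our error term cannot be improved.

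### 2.3. The matrix model

Let $m$ be even and $v_m>0$, and let $L_N$ be the empirical eigenvalue distribution in (1.1). Call a probability measure $\lambda$ a *limiting eigenvalue distribution* if $\limsup_N\mathbb P(L_N\in\mathcal O)>0$ for each weak neighborhood $\mathcal O$ of $\lambda$. This covers every nonrandom limit in probability of a subsequence of $L_N$. In [13], the limits of Theorem 5 there are identified as such by means of [9].

**Theorem D.** *Limiting eigenvalue distributions exist. Each of them is the measure $\lambda$ of a monotone admissible curve, so Theorems B and C apply to it.*

### 2.4. Overview of the paper

Section 3 proves Theorems B and C, and replaces Section 3 of [13]. Section 4 verifies the counterexample. Section 5 proves Theorem D, using only Lemma 3.1 from the earlier sections.

## 3. Construction of the critical measures

Throughout this section $F$ is admissible. Let $Z$ be the set of real zeros of its discriminant with respect to $\xi$.

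### 3.1. The roots of the spectral curve

**Lemma 3.1.** *Near infinity the roots of $Q$ are analytic, with*
$$
\xi_2=a+\frac\alpha z+O(z^{-2}),\qquad\xi_3=-a+\frac{1-\alpha}z+O(z^{-2}).\tag{3.1}
$$
*The polynomial $F$ is irreducible and $Z$ is finite. The support of $\lambda$ is a finite union of compact intervals. The density $\lambda'=\frac1\pi\operatorname{Im}\xi_1$ is continuous, and positive on $\operatorname{supp}\lambda\setminus Z$.*

*Proof.* The function $F/V'$ is analytic in $1/z$ and equals $a^2-\xi^2$ at $z=\infty$. The implicit function theorem gives roots $\xi_2=a+\eta_2/z+\cdots$ and $\xi_3=-a+\eta_3/z+\cdots$, with real coefficients. The unbounded root $\xi_1$ must be the third one, so $C^\lambda=-\xi_2-\xi_3$. Hence $\lambda$ has compact support and $\eta_2+\eta_3=1$. Comparing $p_0=-\xi_1\xi_2\xi_3$ with (2.1) gives $\eta_2-\eta_3=2\alpha-1$, which proves (3.1).

The roots are distinct near infinity and none is a polynomial. So $Z$ is finite and $F$ is irreducible.

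Since $F$ is monic, $\xi_1$ is continuous on $\overline{\mathbb H_+}$, and Stieltjes inversion gives the density. A simple real root stays real under real perturbation. Thus on each component of $\mathbb R\setminus Z$ the root $\xi_1$ is real everywhere or nowhere. ∎

We have $Q=\xi^2+C^\lambda\xi+p_1+C^\lambda\xi_1$. Its discriminant
$$
D=(\xi_2-\xi_3)^2=-3(C^\lambda)^2-4V'C^\lambda-4p_1\tag{3.2}
$$
is bounded and analytic off $\operatorname{supp}\lambda$, and tends to $4a^2$ at infinity. A number $\xi$ is a root of $Q$ exactly when $(2\xi+C^\lambda)^2=D$.

Where $\lambda'>0$, the roots of $Q$ are $\bar\xi_1$ and $V'-2\operatorname{Re}\xi_1$. At such points
$$
D=(2V'+3\operatorname{Re}C^\lambda-i\pi\lambda')^2.\tag{3.3}
$$

### 3.2. Critical measures as square roots

For $\vec\mu\in\mathcal M_\alpha(\Gamma)$ with $\mu_1+\mu_2=\lambda$, put
$$
\nu=\mu_2-\mu_1+2\mu_3,\qquad g=2a+C^\nu .\tag{3.4}
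$$
The function $g$ determines $\vec\mu$, because $\nu=-\frac1\pi\bar\partial g$ and $\mu_3(\mathbb R)=0$.

**Lemma 3.2.** *The vector $\vec\mu$ is critical if and only if $g^2=D$ almost everywhere in $\mathbb C$.*

*Proof.* Let $dA$ denote area measure. The integral of $|s-z|^{-1}|s'-z|^{-1}dA(z)$ over a unit disk is $O(1+\log^+|s-s'|^{-1})$, uniformly in the disk. For fixed $s,s'$ it tends to $0$ as the disk moves to infinity. As the energies are finite, this justifies Fubini's theorem below. By dominated convergence it also gives
$$
\int_{|z-w|<1}|C^\nu|^2\,dA\to0\qquad\text{as }w\to\infty .\tag{3.5}
$$

Expanding the right-hand side shows that
$$
E(\vec\mu)=\tfrac34I(\lambda,\lambda)+\tfrac14I(\nu,\nu)+\int\operatorname{Re}V\,d\lambda+a\int\operatorname{Re}z\,d\nu .
$$
The first variation of $I(\nu,\nu)$ is $-\operatorname{Re}\iint\frac{h(s)-h(s')}{s-s'}\,d\nu\,d\nu$, and likewise for $\lambda$. Insert the Cauchy–Pompeiu formula $h(s)=\frac1\pi\int\frac{\bar\partial h(z)}{s-z}dA(z)$, and the same formula for $V'h$. This gives
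$$
\frac d{dt}E(\vec\mu^{\,t})\Big|_{t=0}
=\frac1{4\pi}\operatorname{Re}\int\bar\partial h\,\big[3(C^\lambda)^2+4V'C^\lambda+(C^\nu)^2+4aC^\nu\big]\,dA .
$$
By (3.2), the bracket differs from $g^2-D$ by a polynomial. By Weyl's lemma, $\vec\mu$ is therefore critical exactly when $g^2-D$ agrees almost everywhere with an entire function. By (3.5) and the mean value property, such a function tends to $0$ at infinity, so it vanishes. ∎

We call an arc in $\mathbb H_+$ a *trajectory* if $\operatorname{Re}\int^z\sqrt D$ is constant along it.

**Lemma 3.3.** *Let $\vec\mu\in\mathcal M_\alpha(\Gamma)$ be a critical measure of $F$. Then $g\to2a$ at infinity. Each component of $(\Gamma\cap\mathbb H_+)\setminus\{D=0\}$ either carries no mass or is a bounded trajectory across which $g$ changes sign.*

*If $D$ has an analytic square root in $\mathbb H_+$, then $\mu_3=0$ and $F$ has no other critical measure.*

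*Proof.* The contour cuts $\mathbb H_+$ into two unbounded domains. In each of them $g$ is an analytic square root of $D$. Along a component as in the statement, the two boundary values of $g$ are equal throughout or opposite throughout.

If they are equal, then $\bar\partial g=0$ there, since $\Gamma$ has zero area. So the component carries no mass.

Suppose they are opposite. Since $g$ is bounded and $\bar\partial g$ is real, locally $g=2\partial H$ for a real Lipschitz function $H$. On the two sides $H=c_\pm\pm\operatorname{Re}\int^z\sqrt D$, so continuity of $H$ makes the component a trajectory. On it $d\mu_3=|D|^{1/2}|dz|/2\pi$. As $\mu_3$ is finite, the component is bounded.

Consequently $g$ is analytic for large $z\in\mathbb H_+$, and it tends to $2a$ by (3.5). If $D$ has an analytic square root in $\mathbb H_+$, choose the one tending to $2a$. It equals $g$ near infinity, hence in both domains. The lower half plane is treated in the same way, so $g$ is determined and $\mu_3=0$. ∎

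### 3.3. The factorization

This is the main step.

**Proposition 3.4.** *Let $F$ be monotone and put $f=2r+C^\lambda$ on $\mathbb R$. There are a point $y\in\overline{\mathbb H_+}$ and an analytic map $G:\mathbb H_+\to\mathbb H_+$, with $G(z)\sim-2a/z$ at infinity, such that*
$$
D(z)=(z-y)(z-\bar y)\,G(z)^2 .
$$
*For all but finitely many real $x$,*
$$
|x-y|\,G(x)=f(x),\qquad\operatorname{Im}f(x)=\pi\lambda'(x).\tag{3.6}
$$

*Proof.* We have $\operatorname{Im}f=\pi\lambda'\ge0$. The one-sided limits of $f$ exist everywhere and satisfy $f(x\pm)^2=D(x)$. Since $r$ is nonincreasing,
$$
f(x-)>0>f(x+)\qquad\text{at every jump of }f.\tag{3.7}
$$
If a component of $\mathbb R\setminus Z$ contains a jump, then $\lambda'=0$ on it. There $f$ is real and locally bounded away from zero, so by (3.7) it has no second jump. Thus $Z$ and the jumps form a finite set $Z'$.

By (3.1), for large $x>0$ we have $\xi_j(-x)<\xi_j(x)$ for $j=2,3$, and $\xi_3(-x)<\xi_2(x)$. Monotonicity therefore forces $r=\xi_2$ near $-\infty$ and $r=\xi_3$ near $+\infty$.

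Let $\theta=\arg f\in[0,\pi]$. It equals $0$ near $-\infty$ and $\pi$ near $+\infty$. It is Hölder continuous up to the ends of each component of $\mathbb R\setminus Z'$, because $D$ has Puiseux expansions. Choose $L$ with $Z'\subset(-L,L)$ and define
$$
G(z)=\frac{2a}{L-z}\exp\left(\frac1\pi\int_{-L}^L\frac{\theta(s)}{s-z}\,ds\right).
$$
Then $\arg G$ is the Poisson integral of $\theta$ over $\mathbb R$. Hence $G$ maps $\mathbb H_+$ into itself, and $\arg G=\theta$ on $\mathbb R\setminus Z'$.

The quotient $\Pi=D/G^2$ is therefore positive on $\mathbb R\setminus Z'$, and extends by reflection to $\mathbb C\setminus Z'$. Near $p\in Z'$ the integral above equals $(\theta(p-)-\theta(p+))\log|z-p|+O(1)$. So $\Pi$ is meromorphic at $p$, of order
$$
\operatorname{ord}_p\Pi=\operatorname{ord}_pD+\frac2\pi\big(\theta(p+)-\theta(p-)\big),\tag{3.8}
$$
where $\operatorname{ord}_pD\ge0$ is the leading Puiseux exponent.

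This order is at least $-2$. It is even, since $\Pi>0$ on both sides of $p$. It equals $-2$ only if $f(p-)<0<f(p+)$, which (3.7) excludes. So $\Pi$ is entire, nonnegative on $\mathbb R$, and asymptotic to $z^2$. Hence $\Pi=(z-y)(z-\bar y)$. Finally, $f(x)$ and $|x-y|G(x)$ have the same modulus and the same argument. ∎

In the terminology of [13], $y\in\mathbb R$ is the unsaturated regime and $y\in\mathbb H_+$ is the saturated one. In the latter $f$ is continuous, since by (3.8) a jump would be a zero of $\Pi$.

### 3.4. The arc in the saturated regime

Suppose that $y\in\mathbb H_+$. On $\mathbb H_+$ slit along the segment $[\operatorname{Re}y,y]$, put
$$
\Phi(z)=-\int_y^zR_0(s)G(s)\,ds,\qquad R_0(z)=\sqrt{(z-y)(z-\bar y)}\sim z .
$$

**Lemma 3.5.** *Exactly two trajectories join $y$ to $\mathbb R$. They are arcs $\gamma_L$ and $\gamma_R$, lying to the left and to the right of the line $\operatorname{Re}z=\operatorname{Re}y$, with real endpoints $x_L<\operatorname{Re}y<x_R$. Both are $C^1$ up to their ends, and $\operatorname{Im}\Phi$ decreases along them from $y$.*

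*Proof.* We use four properties of $\Phi$.

1. On the vertical ray above $y$ we have $d\Phi=G\,|R_0\,dz|$, so $\operatorname{Im}\Phi>0$.
2. Going down the left side of the slit we have $d\Phi=-iG\,|R_0\,dz|$. So $\operatorname{Re}\Phi>0$ on that side, including its foot, and $\operatorname{Re}\Phi<0$ on the right side.
3. On $\mathbb R$, (3.6) gives $\operatorname{Im}\Phi'=-\operatorname{sgn}(x-\operatorname{Re}y)\pi\lambda'$. So $\operatorname{Im}\Phi$ does not increase as $x$ moves away from the slit.
4. At infinity $\Phi=2az+(2\alpha-1)\log z+O(1)$. So $\Phi\to\infty$, and $\operatorname{Im}\Phi$ is bounded below.

Near $y$ we have $\Phi\sim c(z-y)^{3/2}$. By property 1, $\arg\Phi$ tends to $\theta_0=\arg G(y)\in(0,\pi)$ along the ray. It therefore runs from $\theta_0-3\pi/2$ to $\theta_0+3\pi/2$ as we circle from the right side of the slit to the left. The three trajectories from $y$ correspond to the arguments $-\pi/2$, $\pi/2$ and $3\pi/2$. The first, $\gamma_R$, starts in the right quadrant $\{\operatorname{Re}z>\operatorname{Re}y\}\cap\mathbb H_+$. The last, $\gamma_L$, starts in the left quadrant.

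Parametrize either of these by $\Phi(z(t))=-it$, and continue it in its quadrant for a maximal interval $0<t<T$. By property 4, $T$ is finite and the curve is bounded. Since $\Phi'\ne0$ in the quadrant, the cluster set as $t\to T$ is a connected subset of the boundary, on which $\Phi=-iT$. Properties 1 and 2 exclude the vertical side, and $\Phi$ is constant on no real interval. So the cluster set is one real point. The Puiseux expansion of $\Phi$ at that point gives the $C^1$ regularity.

On the remaining trajectory $\Phi\in i\mathbb R_+$. It can thus meet neither the slit nor $\gamma_L\cup\gamma_R$, and could reach $\mathbb R$ only outside $(x_L,x_R)$. But there $\operatorname{Im}\Phi<0$, by property 3. ∎

### 3.5. Proof of Theorem B

*Existence.* Suppose first that $F$ is split. Let $\mu_1$ and $\mu_2$ be the restrictions of $\lambda$ to $[x_*,\infty)$ and $(-\infty,x_*]$, and let $\mu_3=0$. The root $a-C^{\mu_1}$ is $\xi_2$. Hence $|\mu_1|=\alpha$, and $g=2\xi_2+C^\lambda$ satisfies $g^2=D$. Lemma 3.2 applies.

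Now let $F$ be monotone. If $y$ is real, put $x_*=y$, $R(z)=z-y$ and $\mu_3=0$. Otherwise put $x_*=x_L$, and let $\Delta_3$ be the closed arc formed by $\gamma_L$ and its mirror image. In that case let $R\sim z$ be the branch of $\sqrt{(z-y)(z-\bar y)}$ cut along $\Delta_3$, and put
$$
d\mu_3=\frac1{2\pi}|D|^{1/2}\,|dz|\quad\text{on }\Delta_3 .
$$
In both cases define $\mu_1,\mu_2$ by cutting $\lambda$ at $x_*$ as above.

Extend $G$ by $G(\bar z)=\overline{G(z)}$. The function $-RG$ is a bounded square root of $D$, equal to $2a+(2\alpha-1)/z+O(z^{-2})$ at infinity. It has two kinds of jumps.

- Across $\mathbb R$, by (3.6), its jump is $-2\pi i\operatorname{sgn}(x-x_*)\lambda'(x)$.
- Orient $\gamma_L$ towards $y$. On the left side $R=R_0$, so the jump times $dz$ is $2\,d\Phi=2i|d\Phi|=4\pi i\,d\mu_3$. The lower half of $\Delta_3$ is symmetric.

Cauchy's formula now gives $-RG=2a+C^\nu=g$. The coefficient of $1/z$ gives $\nu(\mathbb C)=1-2\alpha$, that is, $|\mu_1|-|\mu_3|=\alpha$. The densities are bounded, so the energies are finite.

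If $\mu_3\neq0$, prolong $\Delta_3$ by horizontal rays to the right to obtain $\Gamma\in\mathcal T$. Otherwise take any $\Gamma\in\mathcal T$. By Lemma 3.2, $\vec\mu$ is critical. Properties (a) and (b) hold by construction.

*Properties (c) and (d).* The function $H=U^\nu+2a\operatorname{Re}z$ is Lipschitz, with $2\partial H=g$, and
$$
4W_1=3U^\lambda+2V-H,\qquad4W_2=3U^\lambda+2V+H\quad\text{on }\mathbb R,\qquad 2W_3=H .
$$
On $\operatorname{supp}\mu_1$ we have $\operatorname{Im}g=-\pi\lambda'$. By (3.3), $\operatorname{Re}g=2V'+3\operatorname{Re}C^\lambda$ there, apart from finitely many points. This says that $W_1'=0$. On $\operatorname{supp}\mu_2$ both signs are reversed, so $W_2'=0$. On $\Delta_3$ the form $g\,dz$ is imaginary, so $H$ is constant.

The normal derivatives of $H$ on $\Delta_3$ are $\operatorname{Re}(g_\pm n_\pm)$. They agree because $g_+=-g_-$ and $n_+=-n_-$. At $x_*$ this uses the continuity of $f$.

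*Uniqueness.* If $F$ is split or $y$ is real, then $D$ has an analytic square root in $\mathbb H_+$, and Lemma 3.3 applies.

Otherwise $y$ is the only zero of $D$ in $\mathbb H_+$, and it is simple. For any critical measure, $g$ cannot be analytic in a punctured neighborhood of $y$. By Lemma 3.3, $\mu_3$ is then carried in $\mathbb H_+$ by one trajectory from $y$ to $\mathbb R$, which is $\gamma_L$ or $\gamma_R$.

For $\gamma_R$, oriented towards $y$, the left side faces the slit and has $g=-\Phi'$. The jump computation above would make $\mu_3$ negative. So the arc is $\gamma_L$, and $g=-RG$ in $\mathbb H_+$. The same argument applies in the lower half plane.

*The converse.* Let $\vec\mu$ be a critical measure satisfying (a) and (b). If $\mu_3=0$, then $\frac12(g-C^\lambda)=a-C^{\mu_1}$ is a root by Lemma 3.2, so $F$ is split.

Otherwise let $y$ be the upper endpoint of the arc, and cut $R$ along the arc. By Lemma 3.3, $G=-g/R$ is analytic and bounded in $\mathbb H_+$, the singularity at $y$ being removable. It vanishes at infinity, and $\operatorname{Im}G=\pi\lambda'/|x-y|$ on $\mathbb R$. Hence $G=C^\sigma$ with $d\sigma=d\lambda(s)/|s-y|$. The function
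$$
r(x)=\tfrac12\big(|x-y|G(x)-C^\lambda(x)\big)=-\frac12\int\frac{|x-y|-|s-y|}{x-s}\,d\sigma(s)
$$
is a real root of $Q$. It is nonincreasing because $x\mapsto|x-y|$ is convex. ∎

### 3.6. Local behavior of the density

*Proof of Theorem C.* The first assertions are in Lemma 3.1. For a monotone curve all three roots are real off $\operatorname{supp}\lambda$. Let $x_0\in\operatorname{supp}\lambda$ be a zero of $\lambda'$, and consider the monodromy of the roots around $x_0$.

If it is trivial, then $\lambda'$ is real analytic and nonnegative near $x_0$. This gives (ii).

If it is a transposition, the discriminant has a zero of odd order. The roots are then all real on exactly one side of $x_0$, so $x_0$ is an endpoint. The single-valued root is real on both sides, so the exchanged pair is $\xi_1,\bar\xi_1$ on the support. Their difference is $(z-x_0)^{1/2}$ times an analytic function, which gives (i).

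If it is a 3-cycle, then
$$
\xi_1-V'/3=c_0(z-x_0)^{\kappa/3}\big(1+O(|z-x_0|^{1/3})\big),\qquad c_0\ne0,\quad \kappa\ge1,\quad 3\nmid\kappa .
$$
On each side of $x_0$ the three roots form, asymptotically, an equilateral triangle symmetric about $\mathbb R$. So $x_0$ is interior to the support and $\xi_1$ is the upper vertex. This gives the expansion in (iii), with $c=\sqrt3|c_0|/2\pi$.

It remains to find $\kappa$. On each side, $\arg(\xi_1-V'/3)$ tends to $\pi/3$ or $2\pi/3$. The two limits differ by $\pi\kappa/3$ modulo $2\pi$, so $\kappa\equiv\pm1\pmod6$. The side $f=r-\bar\xi_1$ of the triangle has limiting argument $\pi/6$ or $5\pi/6$. Hence (3.8) reads
$$
\operatorname{ord}_{x_0}\Pi=\tfrac23(\kappa+\delta),\qquad\delta\in\{-2,0,2\}.
$$
The left side is $0$ or $2$, and $\kappa+\delta$ is odd. So $\kappa+\delta=3$, which means that $\kappa\in\{1,5\}$ and $y=x_0$. By the construction, $\mu_3=0$ and $x_*=x_0$. ∎

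**Remark 3.6.** Both adjustments in Remark 2.3 are needed already for $V=z^2/2$. Here Section 5 gives the monotone curve
$$
z=\xi+\frac\alpha{\xi-a}+\frac{1-\alpha}{\xi+a}.
$$

Take $\alpha=1/2$ and $0<a<1$. Then $\operatorname{supp}\lambda=[-b,b]$ and $y=i\beta$, where $\pm b,\pm i\beta$ are the branch points [1]. We have $\Phi'=f>0$ on $(-\infty,-b)$. On $(-b,0)$ we have $\operatorname{Re}\Phi'=(3r-x)/2>0$, with $0\le r\le a$. So $x_*$ is the only negative zero of $\operatorname{Re}\Phi$. Moreover,
$$
\operatorname{Re}\Phi(-b)=\int_0^\beta|D(is)|^{1/2}ds-\frac12\int_{-b}^0(3r-x)\,dx .
$$
The second integral stays between positive constants. The first tends to $0$ as $a\to1$, since $\beta\to0$. It tends to infinity as $a\to0$, since $\beta\to\infty$ and $D$ tends to the squared Cauchy transform of the semicircle law. So $x_*=-b$ for some $a$.

Next take $\alpha\ne1/2$, and the value of $a$ at which the two intervals merge. At the corresponding point $z'(\xi)=z''(\xi)=0$, while $z'''(\xi)$ and $z''''(\xi)$ are nonzero. So $\lambda'$ contains a term of order $|x-x_0|^{2/3}$.

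## 4. A curve with reversed supports

*Proof of Theorem A.* Write the first equation in (2.2) as
$$
z=\zeta(t):=t+\frac1{2k}\Big(\frac1{t-1}+\frac1{t+1}\Big),\qquad\text{or}\qquad t^3-zt^2-\big(1-\tfrac1k\big)t+z=0 .
$$
On the real line, $\zeta'$ is positive at $0$ and at infinity, and tends to $-\infty$ at $\pm1$. So all four critical points of $\zeta$ are real. The three inverse branches are therefore analytic in $\mathbb H_+$. We label them by
$$
t_1\sim z,\qquad t_2=-1+\frac1{2kz}+O(z^{-2}),\qquad t_3=1+\frac1{2kz}+O(z^{-2}).
$$
They take no real values on $\mathbb H_+$, so $\operatorname{Im}t_1>0$ and $\operatorname{Im}t_2,\operatorname{Im}t_3<0$.

Put $\xi_j=k(t_j^3-2t_j)$ and $F=\prod_j(\xi-\xi_j)$. This is a real polynomial in $(\xi,z)$. From $\sum t_j=z$ and $\sum t_j^3=z^3-3z/k$ we get $\sum\xi_j=V'$. The roots $\xi_2,\xi_3$ satisfy (3.1) with $a=k$ and $\alpha=1/2$, and (2.1) follows.

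For $j=2,3$, the identity
$$
\operatorname{Im}\zeta(t)=\operatorname{Im}t\,\Big(1-\frac1{2k|t-1|^2}-\frac1{2k|t+1|^2}\Big)
$$
shows that $t_j$ stays within $k^{-1/2}\le1/6$ of $\{\pm1\}$. By connectedness, $|t_2+1|\le1/6$ and $|t_3-1|\le1/6$. In these two disks
$$
\frac{\operatorname{Im}(t^3-2t)}{\operatorname{Im}t}=3(\operatorname{Re}t)^2-(\operatorname{Im}t)^2-2\ge\frac{75}{36}-\frac1{36}-2>0 .
$$
Thus $a-\xi_2$ and $-a-\xi_3$ are bounded, map $\mathbb H_+$ into itself, and behave like $-1/(2z)$ at infinity. They are the Cauchy transforms of positive measures $\mu_1$ and $\mu_2$ of mass $1/2$ with bounded densities. Then $\xi_1=V'+C^{\mu_1+\mu_2}$, so $F$ is admissible.

For $\vec\mu=(\mu_1,\mu_2,0)$ we have $g=\xi_2-\xi_3$. By Lemmas 3.2 and 3.3, $\vec\mu$ is the only critical measure of $F$.

If $\mu_1'(x)>0$, then $t_2(x)$ is not real, and its conjugate must be $t_1(x)$. Hence
$$
x=2\operatorname{Re}t_2(x)+t_3(x)\le-\tfrac53+\tfrac76=-\tfrac12 .
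$$
In the same way, $\mu_2'(x)>0$ implies $x\ge1/2$. ∎

## 5. The spectral curve of the matrix model

We now prove Theorem D. Write $\tau=N^{-1}\operatorname{Tr}$, and let $d_1$ be the Wasserstein distance of order one.

### 5.1. Loop equations

The cubic comes from the usual loop equations; see [8, Section 10.4] for the formal version. For a Lipschitz weight $\chi(M)$ and a smooth matrix function $X(M)$ of polynomial growth, integration by parts gives
$$
\mathbb E\Big[\chi\Big(N^{-2}\sum_{i,j}\frac{\partial X_{ij}}{\partial M_{ij}}-\tau\big(X(V'(M)-A)\big)\Big)\Big]=-N^{-2}\,\mathbb E[\partial_X\chi].\tag{5.1}
$$
Taking $\chi=1$ and $X=M$ gives $\mathbb E\,\tau(MV'(M)-MA)=1$, so $\mathbb E\,\tau(M^m)=O(1)$. Thus $L_N$ lies in a fixed weakly compact set with probability at least $1/2$. A finite covering argument shows that limiting eigenvalue distributions exist.

Fix one of them, $\lambda$. We first localize the ensemble near it. Choose real $h_k\in C_c^\infty(\mathbb R)$, $k\ge1$, with $|h_k|,|h_k'|\le1$ and with dense span in $C_0(\mathbb R)$. Put
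$$
\chi_N=\Big(1-\varepsilon_N^{-1}\sum_k2^{-k}\Big(\int h_k\,d(L_N-\lambda)\Big)^2\Big)_+ .
$$
By the definition of $\lambda$, along a subsequence we can have $\varepsilon_N\to0$ and $N\varepsilon_N\mathbb E\chi_N\to\infty$. Let $\tilde{\mathbb E}[\,\cdot\,]=\mathbb E[\chi_N\,\cdot\,]/\mathbb E\chi_N$.

We have $|\partial_X\chi_N|\le4\tau(|X|)/\varepsilon_N$. So the right side of (5.1), divided by $\mathbb E\chi_N$, tends to $0$ whenever $\mathbb E\,\tau(|X|)=O(1)$. Taking $X=M$ again gives $\tilde{\mathbb E}\,\tau(M^m)=O(1)$. Since $L_N\to\lambda$ weakly on the support of $\chi_N$, it follows that $\tilde{\mathbb E}\,d_1(L_N,\lambda)\to0$.

The signed measures $h\mapsto\tilde{\mathbb E}\,\tau(h(M)A)$ are dominated by $a\,\tilde{\mathbb E}L_N$. Along a further subsequence,
$$
\tilde{\mathbb E}\,\tau(h(M)A)\to\int hw\,d\lambda,\qquad|w|\le a,\qquad\int w\,d\lambda=a(2\alpha-1),\tag{5.2}
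$$
for all continuous $h$ of growth $O(|x|^{m-1})$.

Write $C=C^\lambda$ and $K=C^{w\lambda}$. Apply (5.1) to $X=(M-z)^{-1}A^j$ with $j=0,1$, and use $A^2=a^2$. In the limit,
$$
C^2+V'C-K=-P_0,\qquad CK+V'K-a^2C=-P_1,
$$
where $P_j(z)=\int\frac{V'(s)-V'(z)}{s-z}\,w(s)^j\,d\lambda(s)$ is a polynomial. Therefore
$$
(\xi-V'-C)(\xi^2+C\xi+K-a^2)=\xi^3-V'\xi^2+(P_0-a^2)\xi+a^2V'+P_1 .
$$
By (5.2) the right side satisfies (2.1). It is an admissible curve, with
$$
Q=\xi^2+C\xi+K-a^2.\tag{5.3}
$$

### 5.2. The angular integral

For $x\in\mathbb R^N$ and $S=U^*AU$, consider the Harish-Chandra–Itzykson–Zuber integral
$$
J(x)=\int_{U(N)}e^{N\sum_ix_iS_{ii}}\,dU .
$$
Let $\langle\cdot\rangle$ denote the average against the normalized integrand, and put $u_i(x)=\langle S_{ii}\rangle=N^{-1}\partial_i\log J$. The function $\log J$ is symmetric and convex, and $|u_i|\le a$. Diagonalizing $M$ shows that the conditional mean of $\tau(h(M)A)$, given the eigenvalues $x$, is
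$$
T_h(x)=\frac1N\sum_ih(x_i)u_i(x).
$$

We need two identities:
$$
u_1-u_j=N(x_1-x_j)\langle|S_{1j}|^2\rangle,\qquad
u_1^2+\frac{\partial_1u_1}N+\sum_{j\ge2}\langle|S_{1j}|^2\rangle=a^2.\tag{5.4}
$$
For the first, invariance of Haar measure says that the derivative of $S_{1j}\exp(N\sum_ix_iS_{ii})$ in the complexified direction $[E_{1j},S]$ has integral zero. Here $E_{1j}$ is a matrix unit. The second is $\langle(S^2)_{11}\rangle=a^2$. Equations of this type go back to Brézin and Gross [6].

We also use two published facts, which are combined in a similar way in [10].

- Let $x_1<\dots<x_N$ and let $U$ be Haar distributed. The eigenvalues of the upper left corners of $U\operatorname{diag}(x)U^*$ are uniformly distributed on the polytope of interlacing arrays with top row $x$. Its volume is a constant multiple of $\Delta(x)=\prod_{i<j}(x_j-x_i)$ [4].
- Marginals of log-concave functions are log-concave [15].

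The exponent in $J$ is linear in the array, top row included, and the arrays form a convex cone. Hence $\Delta J$ is log-concave on $\{x_1<\dots<x_N\}$.

**Lemma 5.1.** *If the empirical measures of $x^{(N)}\in\mathbb R^N$ tend to $\lambda$ in $d_1$, then $T_h(x^{(N)})\to\int hw\,d\lambda$ for every Lipschitz $h$, along the subsequence chosen above.*

*Proof.* Assume that $h$ is real and 1-Lipschitz. For increasing $x$ and $0\le\varepsilon\le1/2$, put $\varphi_x(\varepsilon)=N^{-2}\log J(x+\varepsilon h(x))$, where $h$ acts on each coordinate. Then $\varphi_x'(0)=T_h(x)$. The convexity of $\log J$ and the concavity of $\log(\Delta J)$ give
$$
0\le\varphi_x''\le\frac1{N^2}\sum_{i<j}\Big(\frac{h(x_j)-h(x_i)}{x_j-x_i+\varepsilon(h(x_j)-h(x_i))}\Big)^2\le2 .
$$
Let $x'$ be another increasing vector. The $d_1$ distance between the two empirical measures is $\delta=N^{-1}\sum|x_i-x_i'|$. Since $|u_i|\le a$, we have $|\varphi_x-\varphi_{x'}|\le3a\delta/2$. Comparing difference quotients,
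$$
|T_h(x)-T_h(x')|\le\varepsilon+3a\delta/\varepsilon .
$$
By symmetry and continuity, this holds for all vectors whose empirical measures are at distance $\delta$. Take $x=x^{(N)}$, let $x'$ be the eigenvalues of $M$, and apply $\tilde{\mathbb E}$. Let $N\to\infty$ using (5.2), and then let $\varepsilon\to0$. ∎

### 5.3. The monotone root

For each $N$, choose $x_2,\dots,x_N\in\operatorname{supp}\lambda$ so that their empirical measures tend to $\lambda$. Let $x_1=t$ range over $\mathbb R$. Lemma 5.1 applies for every fixed $t$.

The functions $t\mapsto u_1(t,x_2,\dots,x_N)$ are nondecreasing with values in $[-a,a]$. In particular $N^{-1}\partial_1u_1\to0$ in $L^1(\mathbb R)$. By Helly's theorem we may pass to a subsequence along which $u_1$ converges pointwise to a nondecreasing function $u$, and $N^{-1}\partial_1u_1\to0$ almost everywhere. We claim that $r=-u$ is a root of (5.3) almost everywhere.

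For almost every $t\notin\operatorname{supp}\lambda$, substitute the first identity of (5.4) into the second and apply Lemma 5.1. The limit is
$$
u(t)^2+\int\frac{u(t)-w(s)}{t-s}\,d\lambda(s)=a^2,
$$
which says that $Q(-u(t),t)=0$.

To treat the support, note that $(u_1-u_j)(t-x_j)\ge0$ by (5.4). Average this against a nonnegative, compactly supported Lipschitz function of $x_j$, and apply Lemma 5.1. For each $t$ we obtain
$$
(u(t)-w(s))(t-s)\ge0\qquad\text{for }\lambda\text{-almost every }s .
$$
Letting rational $t$ approach $s$ from both sides gives $w=u$ $\lambda$-almost everywhere, since $\lambda$ has no atoms.

Where $\lambda'>0$, the quadratic $Q$ has a real root $\rho$. The imaginary part of (5.3) gives $\pi\lambda'(\rho+w)=0$ almost everywhere, so $\rho=-u$. This proves the claim. The curve is monotone, and Theorem D follows. ∎
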